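\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{Theorem}{Theorem}

\newcommand\pa{\partial}
\newcommand\db{\overline{\partial}}
\newcommand\bbC{\mathbb C}
\newcommand\bM{\overline{M}}
\newcommand\bD{\overline{D}}
\newcommand\tM{\widetilde{M}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\Tlog{T_{\bM}(\log\bD)}
\newcommand\Res{\operatorname{Res}}
\newcommand\ctr{\mathbin{\lrcorner}}

\begin{document}
\title[Unobstructedness for asymptotically cylindrical Calabi-Yau manifolds]
{A short proof of unobstructedness for \\ asymptotically cylindrical Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

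\begin{abstract}
We give a short proof of the theorem of Conlon, Mazzeo and Rochon that compactifiable asymptotically
cylindrical Calabi-Yau manifolds have unobstructed deformations. It covers orbifold compactifications, and also
the deformations which fix the complex structure at infinity. We deform the meromorphic volume form among
decomposable forms by one application of the inverse function theorem, and an integration by parts on the
compactification shows that the deformed form is closed. The only Hodge theory assumed is the classical theory
on compact orbifolds.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

The theorem of Bogomolov, Tian \cite{Tian} and Todorov \cite{Todorov} says that on a compact K\"ahler manifold
with trivial canonical bundle, every infinitesimal deformation is tangent to an actual one. Conlon, Mazzeo and
Rochon \cite{CMR} extended it to a class of complete Calabi-Yau manifolds whose end converges exponentially to a
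cylinder. These arise from the following data. Take a compact K\"ahler orbifold $\bM$ of complex dimension
$n\ge2$, and a meromorphic $n$-form $\Omega$ on $\bM$ with no zeros and with a simple pole along a divisor $\bD$.
Assume that
\begin{itemize}
\item[(i)] $M=\bM\setminus\bD$ contains no singular point of $\bM$;
\item[(ii)] $\bD$ is a suborbifold $D/\langle\iota\rangle$, where $\iota$ is an automorphism of finite order $m$
of a connected complex manifold $D$, and its normal bundle $N_{\bD}$ is $(\bbC\times D)/\langle\iota\rangle$,
with $\iota$ acting on $\bbC$ by $e^{2\pi i/m}$.
\end{itemize}
Tian-Yau \cite{TY} and Haskins-Hein-Nordstr\"om \cite{HHN} construct asymptotically cylindrical Ricci-flat
K\"ahler metrics on such an $M$, which is then called a \textbf{compactifiable asymptotically cylindrical
Calabi-Yau manifold}. Its deformations are understood in the logarithmic sense of Kawamata \cite{Kawamata}, that
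is, as deformations of the pair $(\bM,\bD)$. To first order they are classified by $H^1(\bM;\Tlog)$, where
$\Tlog$ is the sheaf of holomorphic vector fields tangent to $\bD$.

Our purpose is to give a simple proof of the main theorem of \cite{CMR}, which is Theorem~\ref{main} below.

\begin{Theorem}\label{int.1}
The logarithmic deformations of a compactifiable asymptotically cylindrical Calabi-Yau manifold are unobstructed.
More precisely, there is a logarithmic deformation over a ball whose Kodaira-Spencer map is an isomorphism onto
$H^1(\bM;\Tlog)$.
\end{Theorem}

The same argument gives the relative version from \cite[\S6]{CMR}, see Theorem~\ref{rel}.

\begin{Theorem}\label{int.2}
The relative logarithmic deformations are unobstructed as well. That is, there is a logarithmic deformation over
a ball which leaves $\bD$ and $N_{\bD}$ unchanged, and whose Kodaira-Spencer map is an isomorphism onto the image
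of $H^1(\bM;\Tlog(-\bD))\to H^1(\bM;\Tlog)$.
\end{Theorem}

Here is the idea. We look for closed decomposable $n$-forms $\Psi(t)$ with $\Psi(0)=\Omega$. Let $\cE$ be the
complex of logarithmic forms of holomorphic degree at least $n-1$. The inverse function theorem gives a family of
decomposable forms for which $d\Psi(t)$ is orthogonal to $d\cE^n$. Suppose that $d\Psi(t)\not\equiv0$, and let
$\eta$ be a nonzero Taylor coefficient of least degree. The Leibniz rule shows that $\eta$ lies in $\cE^{n+1}$.
It is also exact, and an integration by parts then shows that it lies in $d\cE^n$. Hence $\eta$ is orthogonal to
itself, a contradiction.

There are three earlier routes to results of this kind. The proof in \cite{CMR} runs the Tian-Todorov iteration
on $M$. For this it needs the Ricci-flat metric and its expansion at infinity, weighted Hodge theory, and
H\"older estimates for $b$-pseudodifferential operators. The algebraic proofs, written for smooth $\bM$, start
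from Deligne's degeneration theorem \cite{Deligne}. They combine it with homotopy abelian differential graded Lie
algebras, as in Katzarkov-Kontsevich-Pantev \cite[\S4.3.3]{KKP} and Iacono \cite{Iacono}, or with base change over
Artin rings and the $T^1$-lifting theorem, as in Ran \cite{Ran} and Sano \cite{Sano}. Finally, Liu-Rao-Wan
\cite{LRW} treat K\"ahler manifolds with a normal crossing divisor. They prove a logarithmic $\pa\db$-lemma by
harmonic theory for currents, and then use a Tian-Todorov type identity to solve a coupled system for a Beltrami
differential and a volume form by power series. For extensions of their method, including work of R.~Zhang, see
\cite{Wan} and \cite[\S6]{Cao}.

The proof below uses no analysis on the cylinder, no degeneration theorem, no lifting theorem and no currents. It
never computes a bracket, so the Tian-Todorov lemma does not appear, and there is no series whose convergence has
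to be estimated. It does owe two things to earlier work. The first is the point of view of Goto \cite{Goto}, who
deforms compact Calabi-Yau manifolds through closed forms. Corollary~\ref{strict}(b) is the logarithmic form of
the hypothesis of his criterion \cite[Theorem~1-7]{Goto}, and Lemma~\ref{lead} and Proposition~\ref{solve} take
the place of his commutator calculus and majorant series. The second is Proposition~\ref{ddbar}, which for
manifolds is contained in \cite[Theorems~0.1 and~0.2]{LRW}. As there and in Noguchi \cite{Noguchi}, we pass to
the residue, but because our divisor is smooth, one short computation gives both statements. In addition, solving
a projected equation by the inverse function theorem is Kuranishi's device \cite{Kuranishi}, and the regularity
argument is the one in \cite[\S5.3]{Kodaira}. We do not consider the results of \cite{CMR} on polyhomogeneity of
the metric, $L^2$-cohomology, or the Weil-Petersson metric.

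In \S\ref{s.log} we fix notation and state the classical facts that we use. The integration by parts is carried
out in \S\ref{s.hodge}, and the deformations are constructed in \S\ref{s.def}.

\numberwithin{equation}{section}

\section{Logarithmic forms}\label{s.log}

Forms and bundles on $\bM$ are taken in the orbifold sense, and local computations are made in uniformizing
charts. We use coordinates $z_1,\dots,z_n$ in which the chart group acts linearly and, if the chart meets $\bD$,
in which $\bD=\{z_1=0\}$. Let $j:\bD\to\bM$ be the inclusion. Condition (ii) will only be used to know that such
coordinates exist. In particular $\bD$ is a compact K\"ahler orbifold.

The dual $\Omega^1(\log\bD)$ of $\Tlog$ is the holomorphic bundle with local frame $dz_1/z_1,dz_2,\dots,dz_n$. Its
exterior powers are denoted $\Omega^p(\log\bD)$, and the top one is trivialized by $\Omega$.

\begin{definition}
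The space $A^{p,q}$ of \textbf{logarithmic $(p,q)$-forms} consists of the smooth $(0,q)$-forms on $\bM$ with
values in $\Omega^p(\log\bD)$. The subspace $A_0^{p,q}$ consists of those with values in
$\Omega^p(\log\bD)(-\bD)$, so that locally $A_0^{p,q}=z_1A^{p,q}$. The letter $\cC$ stands for either $A$ or
$A_0$, and $\cC^k=\bigoplus_{p+q=k}\cC^{p,q}$.
\end{definition}

We regard these as forms on $M$. Since $\pa g=z_1g_{z_1}\,dz_1/z_1+\sum_{i>1}g_{z_i}\,dz_i$ for a function $g$,
both $\pa$ and $\db$ preserve $A$ and $A_0$. They are first order operators with smooth coefficients between
bundles on $\bM$, and $\db$ is the Dolbeault operator of these bundles. Norms and adjoints will always refer to
fixed smooth Hermitian metrics on $\bM$ and on these bundles, with different bidegrees orthogonal.

Locally, any $\omega\in A$ can be written as $\frac{dz_1}{z_1}\wedge\omega'+\omega''$ with $\omega',\omega''$
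smooth. The form $\Res\omega=j^*\omega'$ on $\bD$ does not depend on the choices, and $\Res$ anticommutes with
$\pa$ and $\db$. Multiplying by $z_1$, we also see that every $\gamma\in A_0$ is a smooth form on $\bM$ with
$j^*\gamma=0$. Logarithmic forms are integrable, and Stokes' theorem on $\{|z_1|>\epsilon\}$ together with a
partition of unity gives, as $\epsilon\to0$,
\begin{equation}\label{stokes}
\int_{\bM}d\omega=-2\pi i\int_{\bD}\Res\omega,\qquad \omega\in A^{2n-1}.
\end{equation}
If $\omega$ has type $(n-1,n)$, then its residue has type $(n-2,n)$ and vanishes. Thus integration by parts with
$\pa$ produces no boundary term.

We need three classical facts about compact orbifolds, for which see Baily \cite{Baily} and
\cite[\S\S4--5]{BBFMT}.
\begin{itemize}
\item[(H1)] \emph{The Hodge theorem.} For an elliptic complex with first order differential $d$, the operator
$\Delta=dd^*+d^*d$ has a Green operator $G$ which is bounded between the Sobolev spaces $H^{s-2}\to H^s$ and
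satisfies $\Delta Gd^*=d^*dGd^*=d^*$.
\item[(H2)] \emph{Serre duality}, which follows from (H1) by applying the Hodge star. A $\db$-closed $(0,q)$-form
with values in a holomorphic bundle $V$ on $\bM$ is $\db$-exact if it integrates to zero against all $\db$-closed
$(0,n-q)$-forms with values in $V^*\otimes K_{\bM}$.
\item[(H3)] \emph{The $\pa\db$-lemma.} On a compact K\"ahler orbifold, if a smooth $(p,q)$-form $\gamma$ satisfies
$\pa\db\gamma=0$, then $\pa\gamma=\pa\db u$ for a smooth $(p,q-1)$-form $u$.
\end{itemize}
The wedge product $\Omega^p(\log\bD)\otimes\Omega^{n-p}(\log\bD)(-\bD)\to K_{\bM}$ is a perfect pairing of
bundles, so (H2) pairs $A^{p,q}$ with $A_0^{n-p,n-q}$.

\section{Hodge theory on the compactification}\label{s.hodge}

The K\"ahler condition enters only through the following lemma.

\begin{lemma}\label{pair}
If $\beta\in A^{p,q}$ and $\gamma\in A_0^{n-p-1,n-q}$ satisfy $\pa\db\beta=0$ and $\pa\db\gamma=0$, then
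\[
\int_{\bM}\pa\beta\wedge\gamma=0=\int_{\bM}\beta\wedge\pa\gamma .
\]
\end{lemma}
\begin{proof}
By \eqref{stokes} the two integrals agree up to sign. Apply (H3) to $\gamma$ on $\bM$ and to $\Res\beta$ on $\bD$.
This gives smooth forms $u$ on $\bM$ and $v$ on $\bD$ with
\[
\pa\gamma=\pa\db u,\qquad \pa\Res\beta=\pa\db v .
\]
Since $\gamma-\db u$ is $\pa$-closed, we may replace $\gamma$ by $\db u$ in the first integral. The form $\pa\beta$
is closed, and $\pa\beta\wedge\pa u=0$ by type, so $\pa\beta\wedge\db u=\pm d(\pa\beta\wedge u)$. Now
\eqref{stokes}, followed by integration by parts on $\bD$, yields
\[
\int_{\bM}\pa\beta\wedge\gamma=\pm2\pi i\int_{\bD}\pa\db v\wedge j^*u=\pm2\pi i\int_{\bD}v\wedge j^*\pa\db u .
\]
The last integral vanishes because $j^*\pa\db u=\pa j^*\gamma=0$.
\end{proof}

\begin{proposition}\label{ddbar}
If $\beta\in\cC^{p,q}$ and $\pa\db\beta=0$, then $\pa\beta\in\db\cC^{p+1,q-1}$.
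\end{proposition}
\begin{proof}
The form $\pa\beta$ is $\db$-closed, and Lemma~\ref{pair} verifies the condition in (H2). One uses the first
integral when $\cC=A$ and the second when $\cC=A_0$.
\end{proof}

Consider now the subcomplex of $(\cC,d)$ given by
\[
\cE^k=\cC^{n-1,k-n+1}\oplus\cC^{n,k-n},\qquad d(\alpha+w)=\db\alpha+(\pa\alpha+\db w).
\]
It is elliptic. Indeed, its symbol sequence has the Dolbeault symbol sequence of $\cC^{n,*}$ as a subcomplex and
that of $\cC^{n-1,*}$ as the quotient, and both of these are exact.

\begin{corollary}\label{strict}
\textup{(a)} Every $\db$-closed $\alpha\in\cC^{n-1,1}$ is the $(n-1,1)$-part of a closed element of $\cE^n$.

\textup{(b)} If $u\in\cC^n$ and $du\in\cE^{n+1}$, then $du\in d\cE^n$.
\end{corollary}
\begin{proof}
If $\alpha\in\cC^{n-1,1}$ and $\pa\db\alpha=0$, then Proposition~\ref{ddbar} gives $w\in\cC^{n,0}$ with
$\pa\alpha=\db w$, that is,
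\begin{equation}\label{lift}
d(\alpha-w)=\db\alpha .
\end{equation}
This proves (a). For (b), let $u'$ and $\beta$ be the components of $u$ in $\cE^n$ and $\cC^{n-2,2}$. The component
of $du$ in $\cE^{n+1}$ is $du'+\pa\beta$, so $du=du'+\pa\beta$. Applying $d$ shows that $\db\pa\beta=0$. By
Proposition~\ref{ddbar}, $\pa\beta=\db\alpha$ for some $\alpha\in\cC^{n-1,1}$. Then $\pa\db\alpha=0$, and
\eqref{lift} gives $du=d(u'+\alpha-w)$.
\end{proof}

\section{Deformations of the volume form and of the complex structure}\label{s.def}

We first parametrize the decomposable $n$-forms near $\Omega$. Let $e^1,\dots,e^n$ be a local holomorphic frame of
$\Omega^1(\log\bD)$ with $\Omega=e^1\wedge\dots\wedge e^n$, and let $e_1,\dots,e_n$ be the dual frame. Each
$a\in\cE^n$ can be written uniquely as
\begin{equation}\label{fphi}
a=f\Omega+\phi\ctr\Omega,\qquad \phi=\sum_i\phi^i\otimes e_i,\qquad
\phi\ctr\Omega=\sum_i\phi^i\wedge(e_i\ctr\Omega),
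\end{equation}
where $f$ is a function and $\phi$ is a $(0,1)$-form with values in $\Tlog$. Both are divisible by $z_1$ when
$\cC=A_0$. Put
\[
\Psi(a)=(1+f)\,\theta^1\wedge\dots\wedge\theta^n,\qquad \theta^i=e^i+\phi^i .
\]
This is the image of $(1+f)\Omega$ under $\Lambda^n(1+\phi)$, so it is globally defined. Expanding the product,
\[
\Psi(a)=\Omega+a+Q(a),
\]
where $Q:\cE^n\to\cC^n$ is induced by a smooth bundle map which is polynomial on the fibres and has no terms of
degree less than two. This holds for the bundles defining $A_0$ as well, because a homogeneous term of degree $k$
satisfies $Q_k(z_1a')=z_1\cdot z_1^{k-1}Q_k(a')$.

Below, $B$ is a ball about $0\in\bbC^N$, which we shrink as needed. A \textbf{holomorphic family} of sections is one
which is smooth on $\bM\times B$ and holomorphic in $t\in B$. Its Taylor coefficients at $t=0$ are smooth sections.

\begin{lemma}\label{lead}
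Let $a(t)\in\cE^n$ be a holomorphic family with $a(0)=0$. If $\eta$ is a nonzero Taylor coefficient of
$d\Psi(a(t))$ of least total degree, then $\eta\in d\cE^n$.
\end{lemma}
\begin{proof}
By the Leibniz rule, every term of $d\Psi(a)$ has at least $n-1$ of the forms $\theta^1,\dots,\theta^n$ as
factors. Hence $\theta^i\wedge\theta^k\wedge d\Psi(a)=0$ for all $i,k$. Since $\theta^i=e^i$ at $t=0$, the terms of
least degree in $t$ give
\[
e^i\wedge e^k\wedge\eta=0\qquad\text{for all } i,k .
\]
So no monomial of $\eta$ omits two of the $e^i$, which means that $\eta\in\cE^{n+1}$. Moreover $\eta=du$, where
$u\in\cC^n$ is the corresponding Taylor coefficient of $\Psi(a(t))-\Omega$. Apply Corollary~\ref{strict}(b).
\end{proof}

\begin{proposition}\label{solve}
Given closed forms $\tau_1,\dots,\tau_N\in\cE^n$, there is a holomorphic family
$a(t)=\sum_kt_k\tau_k+O(|t|^2)$ in $\cE^n$ such that $d\Psi(a(t))=0$.
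\end{proposition}
\begin{proof}
Let $d^*$, $\Delta$ and $G$ be the operators of the elliptic complex $\cE$. Define $\delta:\cC^{n+1}\to\cE^n$ as
the projection onto $\cE^{n+1}$ followed by $d^*$. Fix an integer $s>n+3$, so that $H^s(\bM)$ is an algebra
contained in $C^3(\bM)$. Then $a\mapsto a+G\delta dQ(a)$ is a continuous polynomial map of the $H^s$-completion of
$\cE^n$ to itself, and its derivative at $0$ is the identity. By the holomorphic inverse function theorem, the
equation
\begin{equation}\label{eq}
a+G\delta dQ(a)=\sum_kt_k\tau_k
\end{equation}
has a solution $a(t)=\sum_k t_k\tau_k+O(|t|^2)$ which is a holomorphic map from $B$ to $H^s$.

This solution is $C^3$ on $\bM\times B$. Applying $\Delta$ to \eqref{eq} and using that $a$ is holomorphic in $t$,
we get
\[
\Big(\Delta-\sum_k\frac{\pa^2}{\pa t_k\,\pa\bar t_k}\Big)a+\delta dQ(a)=\sum_kt_k\Delta\tau_k .
\]
The second derivatives of $a$ enter $\delta dQ(a)$ linearly, with coefficients that are polynomial in $a$ and
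vanish at $a=0$. For small $B$ this is therefore a quasilinear strongly elliptic system on $\bM\times B$, and
interior Schauder regularity shows that $a$ is smooth.

Next apply $\delta d$ to \eqref{eq}. The $\tau_k$ are closed, and $\delta dG\delta=\delta$ by (H1), so
\[
\delta\, d\Psi(a(t))=\delta da+\delta dQ(a)=0 .
\]
Suppose that $d\Psi(a(t))\not\equiv0$, and let $\eta$ be a nonzero Taylor coefficient of least degree. Then
$\delta\eta=0$, while $\eta=db$ with $b\in\cE^n$ by Lemma~\ref{lead}. Thus
$\|\eta\|^2=\langle b,\delta\eta\rangle=0$, a contradiction.
\end{proof}

It remains to read off the complex structures. Following \cite{Kawamata}, a \textbf{logarithmic deformation} of
$(\bM,\bD)$ is a proper holomorphic family of pairs with central fibre $(\bM,\bD)$ which, locally on the total
space, is the product of the central fibre with the base. At orbifold points the product structure is required to
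be equivariant in a chart.

\begin{theorem}\label{main}
Let $\phi_1,\dots,\phi_N$ be $\db$-closed $(0,1)$-forms with values in $\Tlog$. There is a logarithmic deformation
of $(\bM,\bD)$ over $B$, defined by a holomorphic family $\phi(t)=\sum_kt_k\phi_k+O(|t|^2)$ of $(0,1)$-forms with
values in $\Tlog$, whose Kodaira-Spencer map sends $\pa/\pa t_k$ to $[\phi_k]$. In particular,
Theorem~\ref{int.1} holds, and the base of a semi-universal logarithmic deformation is smooth.
\end{theorem}
\begin{proof}
Take $\cC=A$. The forms $\phi_k\ctr\Omega$ are $\db$-closed, so by Corollary~\ref{strict}(a) they are the
$(n-1,1)$-parts of closed forms $\tau_k\in\cE^n$. Let $a(t)$ be given by Proposition~\ref{solve}, and define $f(t)$
and $\phi(t)$ by \eqref{fphi}. Through the map $\Tlog\to T_{\bM}$, we view $\phi(t)$ as a smooth bundle map from
$(1,0)$-forms to $(0,1)$-forms on $\bM$. For small $B$ we have $|f|<1$, and there is a smooth almost complex
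structure on $\bM\times B$ whose $(1,0)$-forms are spanned by the $dz_i+\phi(t)(dz_i)$ and the $dt_k$.

Its integrability follows from a standard observation about closed decomposable forms, cf.\ \cite{Hitchin}. On
$M\times B$, the form $\Theta=\Psi(a(t))\wedge dt_1\wedge\dots\wedge dt_N$ has type $(n+N,0)$ and no zeros. It is
closed, since $\Psi(a(t))$ is closed on $M$ and holomorphic in $t$. For any $(1,0)$-form $\theta$, differentiating
$\theta\wedge\Theta=0$ gives $d\theta\wedge\Theta=0$, so $d\theta$ has no $(0,2)$-part. By continuity the same is
true on $\bM\times B$. The Newlander-Nirenberg theorem \cite{NN}, applied in the charts, makes $\bM\times B$ a
complex orbifold with holomorphic projection to $B$.

Since $\phi(t)(dz_1)$ is divisible by $z_1$, the form $dz_1$ has type $(1,0)$ along $\bD\times B$. Hence
$\bD\times B$ is a complex hypersurface, and it submerses onto $B$. Near each point of the central fibre we can
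thus choose holomorphic coordinates $(w_1,\dots,w_n,t)$ with $w=z$ at $t=0$, and with $\bD\times B=\{w_1=0\}$ if
the point lies on $\bD$. Averaging $g^{-1}\circ w\circ g$ over the chart group makes $w$ equivariant and preserves
these properties. So we have a logarithmic deformation.

To find its Kodaira-Spencer map, differentiate the Cauchy-Riemann equations $\db w_i=\phi(t)(\pa w_i)$ in $t_k$ at
$t=0$. The local vector field $\xi=\sum_i(\pa w_i/\pa t_k)|_{t=0}\,\pa/\pa z_i$ then satisfies $\db\xi=\phi_k$, and
it is tangent to $\bD$. It is a smooth section of $\Tlog$, because it differs from a local $\db$-primitive of
$\phi_k$ in that bundle by a holomorphic vector field tangent to $\bD$. The differences of the fields $\xi$ on
overlaps form the Kodaira-Spencer cocycle of $\pa/\pa t_k$, whose Dolbeault class is therefore $[\phi_k]$.

Choosing the $[\phi_k]$ to be a basis of $H^1(\bM;\Tlog)$ gives Theorem~\ref{int.1}. For this choice, write the
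local ring of the base of a semi-universal deformation, analytic or formal, as $P/I$, where $P$ is the ring of
convergent or formal power series in $N$ variables. Our family induces a homomorphism $P\to P/I\to P$ with
invertible linear part. This is an automorphism, so $I=0$.
\end{proof}

The behaviour on the cylindrical end, which takes a separate argument in \cite{CMR}, can be read off directly. Let
$\tM$ be the real blow-up of $\bM$ along $\bD$, and let $\rho$ be a boundary defining function. Thus $\rho$ is
comparable to $|z_1|$ and decays exponentially along the end. The complexified $b$-cotangent bundle of $\tM$ has the
local frame $dz_1/z_1$, $d\bar z_1/\bar z_1$, $dz_i$, $d\bar z_i$, $i>1$.

\begin{corollary}\label{end}
The family $\phi(t)$ is smooth up to the boundary of $\tM$ as a $b$-tensor, and in particular it is bounded and
polyhomogeneous. The divisor $\bD$ is anticanonical for each of the deformed complex structures.
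\end{corollary}
\begin{proof}
Smooth functions in a chart of $\bM$ lift to smooth functions of the polar coordinates, and
$d\bar z_1=\bar z_1\cdot d\bar z_1/\bar z_1$. This gives the first statement. For the second, $\Psi(a(t))$ is a closed,
hence holomorphic, volume form on $M$ for the deformed structure. Near $\bD$, the form $z_1\Psi(a(t))$ is smooth and
nowhere zero, and $|w_1|$ is comparable to $|z_1|$. So the coefficient of $w_1\Psi(a(t))$ with respect to
$dw_1\wedge\dots\wedge dw_n$ is bounded above and away from zero. By the Riemann extension theorem, $\Psi(a(t))$ has
a simple pole along $\bD$.
\end{proof}

As noted in \cite[\S6]{CMR}, a logarithmic deformation need not preserve the form of the normal bundle in (ii).
The deformations obtained from the other choice of $\cC$ do preserve it.

\begin{theorem}\label{rel}
If $\phi_1,\dots,\phi_N$ are $\db$-closed $(0,1)$-forms with values in $\Tlog(-\bD)$, then the family $\phi(t)$ of
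Theorem~\ref{main} can be chosen with values in $\Tlog(-\bD)$. In that case $\phi(t)/\rho$ is smooth on $\tM$, and
the complex structures of $\bD$ and $N_{\bD}$ do not depend on $t$. In particular, Theorem~\ref{int.2} holds.
\end{theorem}
\begin{proof}
Run the proof of Theorem~\ref{main} with $\cC=A_0$. Then $\phi(t)$ is locally $z_1$ times a smooth form with values
in $\Tlog$, which gives the decay. It also shows that the almost complex structure on $T\bM|_{\bD}$, and hence on
$\bD$, is unchanged. Furthermore $\phi(t)(dz_1)$ is divisible by $z_1^2$, so the $(1,0)$-form $dz_1+\phi(t)(dz_1)$
equals $dz_1$, and has vanishing differential, at every point of $\bD\times B$. Therefore $dz_1|_{\bD}$ is a
holomorphic frame of the conormal bundle for all $t$, and $N_{\bD}$ is unchanged. To obtain Theorem~\ref{int.2},
choose the $\phi_k$ so that their classes form a basis of the image of $H^1(\bM;\Tlog(-\bD))\to H^1(\bM;\Tlog)$.
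\end{proof}

\end{document}
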